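\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\title{{\bf On the measure of maximal entropy of regular automorphisms of $\Cc^k$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without Pesin theory, of de Th\'elin's theorem that a regular automorphism of $\Cc^k$ has only one measure of maximal entropy.
\end{abstract}

Keywords: regular automorphisms, entropy, pressure, positive currents.

Classification: 37F80, 32H50, 37A35, 37D35.

\section*{Introduction}

Pluripotential theory provides many complex dynamical systems with a measure of maximal entropy, and one expects this measure to be the only one. This was proved by M.~Lyubich \cite{Ly} and R.~Ma\~n\'e \cite{Ma} for rational functions, by J.-Y.~Briend and J.~Duval \cite{BrD} for endomorphisms of $\Pp^k$, by E.~Bedford, M.~Lyubich and J.~Smillie \cite{BLS} for H\'enon maps, and by R.~Dujardin \cite{Du} for H\'enon-like maps.

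Now let $f$ be a regular automorphism of $\Cc^k$ (the definition is in Section~\ref{background}). Its equilibrium measure $\mu$, introduced by N.~Sibony \cite{S}, has maximal entropy \cite{G}. Our purpose is to give a simple proof of the following result of H.~de Th\'elin \cite{DT}.

\begin{theorem}
Every $f$-invariant probability measure $\nu\neq\mu$ on $\Cc^k$ satisfies $h_\nu(f)<h_\mu(f)$.
\end{theorem}

The proof in \cite{DT} extends the method of \cite{BLS}. A measure of maximal entropy is hyperbolic by \cite{DT1}; one then studies its Pesin manifolds and identifies its unstable conditional measures. M.~Luo and Q.~Zhou \cite{LZ} recently found another proof, which applies to many meromorphic maps. It also starts from \cite{DT1}, and goes on to code hyperbolic measures by countable Markov shifts and to count periodic points.

The proof below uses no Lyapunov exponents, invariant manifolds, conditional measures or coding, and it does not use the ergodicity of $\mu$. We insert a weight in M.~Gromov's bound of entropy by volume \cite{Gr}, and estimate the weighted volume with the theorems of B\'ezout and Stokes and the Cauchy--Schwarz inequality. If $\nu$ has maximal entropy, this gives
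\[
\int\varphi\,d\nu\le\log\int e^{\varphi}\,d\mu
\]
for all test functions $\varphi\ge0$, and $\nu=\mu$ follows at once. Besides the basic properties of $f$ and $\mu$ and textbook results, we quote one theorem: the uniqueness of the Green current, due to T.-C.~Dinh and N.~Sibony \cite{DS}. It is also an ingredient of the proof in \cite{DT}.

Several of the devices are borrowed. Deducing uniqueness from the behaviour of the pressure near $0$ is classical (see \cite[Chapter~9]{W}). Gromov's bound serves a uniqueness proof in \cite{BrD}, and it is combined with integrations by parts in \cite{DT} and \cite{Bo}. F.~Bianchi and T.-C.~Dinh \cite{BiD} estimate the $dd^c$ of exponentials of Birkhoff sums, much as in \eqref{hessian} below, for endomorphisms of $\Pp^k$. In Lemma~\ref{limit} we show that a limit current is closed by Cauchy--Schwarz and identify it by \cite{DS}; this scheme comes from \cite{S} and \cite{DT}. What we add is a recursion for the weighted volume, which gives a sharp enough bound on its growth.

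\section{Background}\label{background}

We first list the known facts that we need. We then define the weighted volume and prove three lemmas about it.

\subsection{Regular automorphisms of $\Cc^k$}

Let $f$ be a polynomial automorphism of $\Cc^k$, let $d_\pm\ge2$ be the degrees of $f^{\pm1}$, and let $I_\pm$ be the indeterminacy sets of $f^{\pm1}$ in $\Pp^k$, which lie at infinity. We assume that $f$ is \emph{regular}, that is, $I_+\cap I_-=\emptyset$. There are then positive integers $s$ and $q$ with
\[
s+q=k,\qquad d_+^s=d_-^q=:d_s .
\]
Let $K_\pm\subset\Cc^k$ be the set of points whose orbit under $f^{\pm1}$ is bounded, and let $\omega$ be the Fubini--Study form, with $\int\omega^k=1$. The following facts are all recalled in \cite[\S1.1]{DT}.

\begin{itemize}
\item[(a)] \cite{S} The map $f^{\pm1}$ sends $\Pp^k\setminus I_\pm$ to itself, and $\overline{K_\pm}=K_\pm\cup I_\pm$. The iterates $f^{\pm n}$ tend to $I_\mp$ uniformly on compact subsets of $\Pp^k\setminus\overline{K_\pm}$. The set $K=K_+\cap K_-$ is compact.

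\item[(b)] \cite{S,G} The forms $d_\pm^{-n}(f^{\pm n})^*\omega$ converge to positive closed currents $T_\pm$, and their potentials converge locally uniformly in $\Cc^k$. The measure $\mu=T_+^s\wedge T_-^q$ is an invariant probability measure on $K$, of entropy $\log d_s$.

\item[(c)] \cite[Theorem 5.5.4]{DS} Exactly one positive closed $(s,s)$-current of mass $1$ on $\Pp^k$ is supported in $\overline{K_+}$, namely $T_+^s$.
\end{itemize}

We work with the smooth approximants $\sigma_m=d_-^{-m}(f^m)_*\omega$ of $T_-$, for $m\ge0$. On $\Pp^k\setminus I_-$ we have $\sigma_1=\omega+dd^cu$ with $u$ smooth, and therefore
\[
\sigma_m=\omega+dd^cv_m,\qquad v_m=\sum_{0\le j<m}d_-^{-j}\,u\circ f^{-j}.
\]
The functions $v_m$ are smooth near $\overline{K_+}$, so the $T_+^s\wedge\sigma_m^q$ are probability measures. They converge to $\mu$ in $\Cc^k$, by (b) and the continuity of wedge products under uniform convergence of potentials \cite{BT}. Since $\mu$ has mass $1$,
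\begin{equation}\label{tomu}
T_+^s\wedge\sigma_m^q\longrightarrow\mu\quad\text{on }\Pp^k .
\end{equation}

Integrals of forms will always be taken over $\Cc^k$. If $P$ is a polynomial automorphism and $c>0$, we say that the form $cP^*\omega$ has \emph{degree} $c\deg P$. Thus $\sigma_m$ has degree at most $1$. Since $\omega$ is an average of hyperplanes, B\'ezout's theorem shows that the integral of a product of $k$ such forms is at most the product of their degrees.

\subsection{Some properties of weighted volumes}\label{properties}

Fix a number $\lambda>1$ and a smooth function $\varphi\ge0$ with compact support in $\Cc^k$. The function $\psi=e^\varphi$ is smooth on $\Pp^k$. For an integer $N\ge1$ such that $d_+^N\ge\max\psi$, put
\[
g=f^N,\qquad D_\pm=d_\pm^N,\qquad D=D_+^s=D_-^q .
\]
For $n\ge0$ define
\[
\varphi_n=\sum_{j=0}^n\varphi\circ g^j,\qquad W_n=e^{\varphi_n},\qquad U_n=W_n-1,\qquad
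\Omega_n=\sum_{j=0}^n\lambda^j(g^j)^*\omega .
\]
Our \emph{weighted volume} is
\[
V_n=E_n+\int W_n\,\Omega_n^k,\qquad\text{where }E_n=(\lambda^kD)^n .
\]
The term $E_n$ is there to absorb unweighted integrals. All these objects depend on $N$. In contrast, \emph{the letter $C$ denotes constants which depend only on $f$, $\varphi$ and $\lambda$}; their value may change from line to line.

The factors $\lambda^j$ allow $\Omega_n$ to control the derivatives of $W_n$ uniformly in $n$. Indeed, $\pm dd^c\varphi$ and $i\partial\varphi\wedge\bar\partial\varphi$ are bounded by $C\omega$. Hence $\pm dd^c\varphi_n\le C\Omega_n$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{gradient}
i\partial\varphi_n\wedge\bar\partial\varphi_n
\le\Big(\sum_{j=0}^n\lambda^{-j}\Big)\sum_{j=0}^n\lambda^j(g^j)^*(i\partial\varphi\wedge\bar\partial\varphi)\le C\Omega_n .
\end{equation}
Consequently,
\begin{equation}\label{hessian}
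-CW_n\Omega_n\le dd^cW_n\le CW_n\Omega_n .
\end{equation}

Let $L$ be the union of the compact sets $f^{-j}(\supp\varphi)\subset\Cc^k$, $j\ge0$. The function $U_n$ is nonnegative and has compact support in $L$. By (a), a compact subset of $\Pp^k\setminus\overline{K_+}$ meets only finitely many of the sets $f^{-j}(\supp\varphi)$. In particular $\overline L\cap I_-=\emptyset$, so $u$ is bounded on $L$. As $f^{-1}(L)\subset L$, we get
\begin{equation}\label{potentials}
|v_m-v_l|\le Cd_-^{-l}\quad\text{on }L,\qquad\text{for }m\ge l\ge0 .
\end{equation}

By an \emph{$n$-product} we mean a wedge product of $k$ forms, each of which is $\Omega_n$ or one of the $\sigma_m$. Note that $\sigma_0=\omega$ is allowed.

\begin{lemma}\label{bezout}
Every $n$-product $\Theta$ satisfies $\int\Theta\le CE_n$. If fewer than $s$ of its factors are $\Omega_n$, then also $\int W_n\Theta\le CE_n$.
\end{lemma}

\begin{proof}
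Expanding the factors $\Omega_n$, we write $\Theta$ as a combination of products $\alpha_1\wedge\dots\wedge\alpha_k$, with positive coefficients whose sum is at most $C\lambda^{kn}$. Here $\alpha_i$ is either $(g^{j_i})^*\omega$ with $0\le j_i\le n$, or some $\sigma_m$, in which case we set $j_i=0$. Order the factors so that $j_1\le\dots\le j_k$, and push them forward by $g^t$, where $t=j_q$. This does not change the integral. The first $q$ factors now have degree at most $D_-^t$ and the last $s$ have degree at most $D_+^{n-t}$. Therefore
\[
\int\alpha_1\wedge\dots\wedge\alpha_k\le D_-^{qt}D_+^{s(n-t)}=D^n .
\]

If fewer than $s$ factors of $\Theta$ are $\Omega_n$, then B\'ezout's theorem, applied without pushing forward, bounds the same integral by $D_+^{(s-1)n}$. The second assertion follows, since $W_n\le(\max\psi)^{n+1}\le CD_+^n$.
\end{proof}

The next lemma is a Chern--Levine--Nirenberg inequality in which $U_n$ plays the role of the cut-off function.

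\begin{lemma}\label{stokes}
Every $n$-product $\Theta$ satisfies $\int W_n\Theta\le CV_n$. Moreover, for $m\ge l\ge0$,
\[
\Big|\int U_n\,\Omega_n^s\wedge(\sigma_m^q-\sigma_l^q)\Big|\le Cd_-^{-l}\,V_n .
\]
\end{lemma}

\begin{proof}
Let $\sigma_m\wedge\Theta'$ be an $n$-product. The form $\Theta'$ is positive and closed, and $dd^cU_n=dd^cW_n$. So Stokes' theorem, \eqref{hessian} and \eqref{potentials} give
\begin{equation}\label{swap}
\begin{split}
\Big|\int U_n(\sigma_m-\sigma_l)\wedge\Theta'\Big|
&=\Big|\int(v_m-v_l)\,dd^cU_n\wedge\Theta'\Big|\\
&\le Cd_-^{-l}\int W_n\,\Omega_n\wedge\Theta' .
\end{split}
\end{equation}
Take $l=0$. Using $\sigma_0\le\Omega_n$, $W_n=1+U_n$ and Lemma~\ref{bezout}, we obtain
\[
\int W_n\,\sigma_m\wedge\Theta'\le CE_n+C\int W_n\,\Omega_n\wedge\Theta' .
\]
After at most $k$ such steps all the factors are $\Omega_n$, which proves the first assertion. For the second, change the $q$ factors $\sigma_m$ into $\sigma_l$ one at a time, and apply \eqref{swap} and the first assertion to each change.
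\end{proof}

We now consider the positive $(s,s)$-current $R_n$ and its mass $A_n$, given by
\[
R_n=D^{-1}g^*(U_n\Omega_n^s),\qquad
A_n=\langle R_n,\omega^q\rangle=\int U_n\,\Omega_n^s\wedge\sigma_N^q .
\]
The last equality holds because $g_*\omega=D_-\sigma_N$. By Lemma~\ref{stokes}, $A_n\le CV_n$.

\begin{lemma}\label{limit}
Let $\Phi$ be a smooth $(q,q)$-form on $\Pp^k\setminus I_-$ and let $\eta>0$. If $N$ is large enough, then for all $n\ge0$,
\[
\big|\langle R_n,\Phi\rangle-A_n\langle T_+^s,\Phi\rangle\big|\le\eta V_n .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for a sequence of pairs $(N,n)$ with $N\to\infty$. After extraction, $R_n/V_n$ converges to a positive current $S$ on $\Pp^k$, of mass $c=\lim A_n/V_n$. Since $R_n$ is supported in $\bigcup_{j\ge N}f^{-j}(\supp\varphi)$, the current $S$ is supported in $\overline{K_+}$.

Let us check that $S$ is closed. We have $\partial R_n=D^{-1}g^*(W_n\,\partial\varphi_n\wedge\Omega_n^s)$. A smooth $(q-1,q)$-form on $\Pp^k$ is a finite sum of forms $\theta\wedge\Psi$, where $\theta$ is a smooth $(0,1)$-form and $\Psi$ is a smooth strongly positive $(q-1,q-1)$-form. The Cauchy--Schwarz inequality and \eqref{gradient} give, with a constant $C'$ which also depends on $\theta$ and $\Psi$,
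\begin{align*}
|\langle\partial R_n,\theta\wedge\Psi\rangle|^2
&\le \frac{C'}{D^{2}}\Big(\int g^*(W_n\Omega_n^{s+1})\wedge\omega^{q-1}\Big)\Big(\int g^*(W_n\Omega_n^s)\wedge\omega^q\Big)\\
&=\frac{C'}{D_-}\Big(\int W_n\,\Omega_n^{s+1}\wedge\sigma_N^{q-1}\Big)\Big(\int W_n\,\Omega_n^s\wedge\sigma_N^q\Big).
\end{align*}
The last two integrals are at most $CV_n$ by Lemma~\ref{stokes}, and $D_-\to\infty$. Hence $\partial S=0$, and $dS=0$ because $S$ is real.

By (c), $S=cT_+^s$. All these currents are supported in the compact subset $\overline L\cup\overline{K_+}$ of $\Pp^k\setminus I_-$, so we may test the convergence on $\Phi$. We find that $\langle R_n-A_nT_+^s,\Phi\rangle/V_n\to0$, a contradiction.
\end{proof}

\section{Proof of the theorem}

Let $\nu$ be an $f$-invariant probability measure on $\Cc^k$. By (a), a point outside $K$ tends to infinity in positive or in negative time. Poincar\'e's recurrence theorem thus gives $\nu(K)=1$. The theorem will follow from one inequality.

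\begin{proposition}\label{pressure}
Let $\lambda>1$ and let $\varphi\ge0$ be smooth with compact support in $\Cc^k$. For all large enough $N$,
\[
Nh_\nu(f)+\int\varphi\,d\nu\le N\log d_s+\log\int e^\varphi\,d\mu+k\log\lambda .
\]
\end{proposition}

We first deduce the theorem and then prove the proposition.

\subsection{End of the proof of the theorem}

Suppose that $h_\nu(f)\ge h_\mu(f)=\log d_s$. We can then drop the terms containing $N$ from the proposition. Letting $\lambda\to1$, we get
\[
\int\varphi\,d\nu\le\log\int e^\varphi\,d\mu .
\]
Apply this to $t\varphi$ with $t>0$, divide by $t$ and let $t\to0$. The result is $\int\varphi\,d\nu\le\int\varphi\,d\mu$ for every test function $\varphi\ge0$. So $\nu\le\mu$, and since both measures have mass $1$, they are equal. \qed

\subsection{Proof of the proposition}

We use the notation of Section~\ref{properties} and write $\mu(\psi)=\int e^\varphi d\mu$. Since $h_\nu(g)=Nh_\nu(f)$ and $D=d_s^N$, it is enough to show that, for large $N$,
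\begin{equation}\label{goal}
h_\nu(g)+\int\varphi\,d\nu\;\le\;\limsup_{n\to\infty}\frac1n\log V_n\;\le\;\log\big(\lambda^k\mu(\psi)D\big).
\end{equation}

\medskip
\noindent{\bf Bounding the entropy by the weighted volume}
\medskip

This is Gromov's argument with a weight. The variational principle for the pressure \cite[Theorem~9.10]{W}, applied to $g$ on $K$, gives
\[
h_\nu(g)+\int\varphi\,d\nu\le\lim_{\delta\to0}\,\limsup_{n\to\infty}\frac1n\log\,\sup_F\sum_{x\in F}W_n(x).
\]
Here $F$ runs over the subsets of $K$ which are $2\delta$-separated for the distance $\max_{0\le j\le n}\|g^j(x)-g^j(y)\|$. Let $F$ be such a set, with $\delta\le1$. The open balls $B_n(x,\delta)$ for this distance, with $x\in F$, are disjoint.

The graph $\Gamma_n=\{(y,g(y),\dots,g^n(y)):y\in\Cc^k\}$ is a closed complex submanifold of dimension $k$ of $(\Cc^k)^{n+1}$. Consider its intersection with the Euclidean ball of radius $\delta$ centred at $(x,g(x),\dots,g^n(x))$. By Lelong's inequality this piece has volume at least $\pi^k\delta^{2k}/k!$, and it lies over $B_n(x,\delta)$. On the $1$-neighbourhood of $K$, the Euclidean K\"ahler form is at most $C\omega$. It follows that
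\[
\int_{B_n(x,\delta)}\Omega_n^k\ge\delta^{2k}/C .
\]
Since $\varphi$ is Lipschitz, we also have $W_n\ge e^{-C(n+1)\delta}\,W_n(x)$ on $B_n(x,\delta)$. Summing over $F$ yields
\[
\sum_{x\in F}W_n(x)\le C\delta^{-2k}e^{C(n+1)\delta}\,V_n ,
\]
which proves the first inequality in \eqref{goal}.

\medskip
\noindent{\bf Bounding the weighted volume}
\medskip

We estimate $V_{n+1}$ and $A_{n+1}$ in terms of $V_n$ and $A_n$, starting from
\[
W_{n+1}=\psi\cdot(W_n\circ g),\qquad\Omega_{n+1}=\omega+\lambda g^*\Omega_n,\qquad E_{n+1}=\lambda^kDE_n .
\]

\medskip
\noindent{\bf Step 1: the volume $V_{n+1}$.}
Expanding $\Omega_{n+1}^k$ leads to the integrals
\[
J_p=\int W_{n+1}\,\omega^p\wedge g^*\Omega_n^{k-p},\qquad0\le p\le k .
\]
If $p>q$, then $k-p<s$. Since $g^*\Omega_n\le\Omega_{n+1}$, the second part of Lemma~\ref{bezout} gives $J_p\le CE_{n+1}$. If $p\le q$, we bound $\psi$ by $C$ and push forward by $g$:
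\[
J_p\le CD_-^p\int W_n\,\sigma_N^p\wedge\Omega_n^{k-p}.
\]
For $p=q$ the last integral is at most $A_n+CE_n$, by Lemma~\ref{bezout}. For $p<q$ it is at most $CV_n$, by Lemma~\ref{stokes}. Altogether,
\begin{equation}\label{stepV}
V_{n+1}\le CD\big(A_n+D_-^{-1}V_n+E_n\big).
\end{equation}
In particular $V_{n+1}\le CDV_n$.

\medskip
\noindent{\bf Step 2: the mass $A_{n+1}$.}
In order to apply Lemma~\ref{limit}, we need a test form which does not depend on $N$. So we replace $\sigma_N$ by $\sigma_M$, where $M\le N$ will be fixed below. By Lemma~\ref{stokes} and Step~1,
\[
A_{n+1}\le\int W_{n+1}\,\Omega_{n+1}^s\wedge\sigma_M^q+Cd_-^{-M}DV_n .
\]
In the expansion of $\Omega_{n+1}^s=(\omega+\lambda g^*\Omega_n)^s$, the terms containing $\omega$ contribute at most $CE_{n+1}$, again by the second part of Lemma~\ref{bezout}. Since $W_{n+1}=\psi\cdot(U_n\circ g)+\psi$, the remaining term contributes
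\[
\lambda^sD\,\langle R_n,\psi\sigma_M^q\rangle+\lambda^s\int\psi\,g^*\Omega_n^s\wedge\sigma_M^q .
\]
The last integral is at most $CE_{n+1}$ by the first part of Lemma~\ref{bezout}. Hence
\begin{equation}\label{stepA}
A_{n+1}\le D\big(\lambda^s\langle R_n,\psi\sigma_M^q\rangle+Cd_-^{-M}V_n+CE_n\big).
\end{equation}

\medskip
\noindent{\bf Step 3: conclusion.}
Let $0<\varepsilon<1$. By \eqref{tomu}, we can fix $M$ such that
\[
d_-^{-M}\le\varepsilon^2\qquad\text{and}\qquad\langle T_+^s,\psi\sigma_M^q\rangle\le\mu(\psi)+\varepsilon^2 .
\]
Then let $N\ge M$ be so large that $D_-^{-1}\le\varepsilon$ and that Lemma~\ref{limit} applies with $\Phi=\psi\sigma_M^q$ and $\eta=\varepsilon^2$. Since $A_n\le CV_n$, the inequalities \eqref{stepA} and \eqref{stepV} give, for all $n\ge0$,
\begin{align*}
A_{n+1}&\le D\big(\lambda^s\mu(\psi)A_n+C\varepsilon^2V_n+CE_n\big),\\
V_{n+1}&\le D\big(CA_n+C\varepsilon V_n+CE_n\big).
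\end{align*}
Thus $Z_n=A_n+\varepsilon V_n$ satisfies
\[
Z_{n+1}\le D\big(\lambda^s\mu(\psi)+C\varepsilon\big)Z_n+CDE_n .
\]
Here $C$ does not depend on $\varepsilon$, $M$ or $N$, and $s<k$. So we may assume that $\varepsilon$ was chosen with $\lambda^s\mu(\psi)+C\varepsilon\le\lambda^k\mu(\psi)$. Put $\rho=\lambda^k\mu(\psi)D$. As $\mu(\psi)\ge1$, we have $DE_n\le\rho^{n+1}$, whence $Z_{n+1}\le\rho Z_n+C\rho^{n+1}$. By induction,
\[
\varepsilon V_n\le Z_n\le(Z_0+Cn)\rho^n .
\]
This gives the second inequality in \eqref{goal}, and the proposition is proved. \qed

\end{document}
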